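\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{a4wide}

\newtheorem{definition}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\HH}{\mathcal H}
\newcommand{\BB}{\mathcal B}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\bL}{\bar\Lambda}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\title{Exponential Collapse and Exact Convergence Rates\\ for General Quantum Trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the large time behavior of an arbitrary finite dimensional jump-diffusion stochastic master equation. No nondemolition, nondegeneracy, irreducibility or purification condition is imposed, and the detection may be imperfect. We prove that the monitoring becomes equivalent, exponentially fast and up to an asymptotically reversible channel, to a single generalized measurement performed at time $0$. The weights of the sectors that are not selected always have an exact almost sure decay rate. We identify this rate with a relative entropy rate for all diffusive equations and all counters with losses, and we show that the identification fails for lossless counters. Finally we give an algebraic necessary and sufficient condition for the stability of the quantum filter, and we prove that a stable filter is always exponentially stable.
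\end{abstract}

\section*{Introduction}

When a quantum system is observed through probes, information is extracted gradually and the state changes accordingly. In the photon counting experiment of \cite{Guerlin}, the state of a cavity field is seen to collapse step by step onto a number state. This is a quantum nondemolition (QND) measurement: the dynamics leaves a basis of pointer states unchanged. The discrete time theory was developed in \cite{BB,BBB}. For jump-diffusion stochastic master equations, Benoist and Pellegrini \cite{BP} proved three results under the QND condition and a nondegeneracy condition. The state collapses as in a von Neumann measurement at time $0$. The weight $q_\alpha(t)$ of each rejected pointer state has an exact exponential rate, which is a relative entropy. An estimate started from a wrong state has the same limit as the true trajectory.

Each of these results has been partly extended. Escape from a transient subspace was studied in \cite{BPT}, and selection of invariant subspaces in \cite{ABP}. The most general selection result we know is due to Benoist, Greggio and Pellegrini \cite{BGP}. For any discrete time instrument they show that a random \emph{sector} $\Upsilon$ is selected, exponentially fast in mean, and that
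\begin{equation}\label{eq:BGP}
\limsup_{t\to\infty}\frac1t\ln q_\alpha(t)\le -s(\Upsilon|\alpha),
\end{equation}
where $s$ is a relative entropy rate. This is only an upper bound, and it does not describe the state inside the selected sector. For perfect detection with purification, the initial state is forgotten exponentially fast \cite{BFPP,BFPP2,BAGG}. For perfect detection without purification, the trajectory approaches dark subspaces \cite{MK,BPS}. For imperfect detection, van Handel \cite{vH} showed that observability is sufficient for stability of the filter. Amini, Benoist, Bompais and Pellegrini \cite{ABBP} found a necessary and sufficient condition in the irreducible case, and they point out that their argument gives no rate.

In this article we treat the three questions for an arbitrary stochastic master equation in finite dimension.

First, we construct a measurement at time $0$ whose outcome is the whole record. If $\rho_\infty$ is the state after this measurement, we show that
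\[
\EE_\rho\big[\|\rho_t-T_t(\rho_\infty)\|_1+\|S_t(\rho_t)-\rho_\infty\|_1\big]\le Me^{-\kappa t},
\]
where $T_t$ and $S_t$ are random channels that do not depend on the initial state $\rho$ (Theorem~\ref{thm:collapse}). No hypothesis is needed. The almost sure speed is governed by a gap between Lyapunov exponents (Theorem~\ref{thm:gap}).

Second, we show that the upper limit in \eqref{eq:BGP} is always a limit. We compute it as a relative entropy rate whenever every counter misses some events, in particular for every diffusive equation (Theorem~\ref{thm:rate}). An example shows that with lossless counters \eqref{eq:BGP} can be strict, and that the rate need not be determined by the selected sector, even for a positive definite initial state.

Third, we characterize stable filters without assuming irreducibility, and we show that stability is always exponential (Theorem~\ref{thm:stab}). Except for the identification of the rate, these theorems also hold in discrete time.

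We use several ideas from earlier work. Sectors come from \cite{BGP}. The study of accumulation points through a convergent submartingale goes back to \cite{MK}, and is applied in \cite{ABBP} to the fidelity submartingale of \cite{Rouchon}. Submultiplicativity of exterior powers is used for perfect detection in \cite{BFPP,BPS}, and Lyapunov exponents are a classical tool for filter stability \cite{AZ}. We add three ingredients: a supermartingale that controls the Le Cam distance, a linear estimate of the distance to dark spaces of \emph{operators} by a singular value, and a lemma on the support of the trajectory.

\bigskip
The article has two sections. Section~1 presents the model, its sectors and its dark spaces. Section~2 proves the collapse theorem, then determines the almost sure rates, and ends with the estimation problem.

\section{General quantum trajectories}

\subsection{Evolution of the state}

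Let $\HH$ be a Hilbert space of dimension $d<\infty$. A state is an operator $\rho\ge0$ of trace one. For a subspace $V$, we write $\Pi_V$ for its orthogonal projector and $\BB(V)=\Pi_V\BB(\HH)\Pi_V$. A channel is a completely positive (CP) trace preserving map on $\BB(\HH)$.

For a linear map $A$ on $\BB(\HH)$, let $\|A\|$ be the norm induced by the trace norm $\|\cdot\|_1$, and put $\ell(A)=\Tr A(I/d)$. Channels have norm one, and $\ell(A)\le\|A\|\le d\,\ell(A)$ if $A$ is CP. We write $|\cdot|$ for the Hilbert--Schmidt norm and $a_1(A)\ge a_2(A)\ge\dots$ for the corresponding singular values, with $a_k=0$ for $k>d^2$. The letters $M$ and $\kappa$ denote positive constants which depend only on the equation and may change from line to line.

The data are operators $K,C_1,\dots,C_p$ and CP maps $U,J_1,\dots,J_m$, with $p,m\ge0$, such that
\[
L(X)=KX+XK^*+\sum_{i=1}^pC_iXC_i^*+\sum_{j=1}^mJ_j(X)+U(X)
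\]
satisfies $\Tr L(X)=0$ for all $X$. With $\mathcal C_i(X)=C_iX+XC_i^*$, the stochastic master equation is
\begin{equation}\label{eq:SME}
\begin{split}
d\rho_t=L(\rho_{t-})dt&+\sum_i\big(\mathcal C_i(\rho_{t-})-\Tr[\mathcal C_i(\rho_{t-})]\rho_{t-}\big)dW_i(t)\\
&+\sum_j\Big(\frac{J_j(\rho_{t-})}{\Tr J_j(\rho_{t-})}-\rho_{t-}\Big)\big(dN_j(t)-\Tr J_j(\rho_{t-})dt\big).
\end{split}
\end{equation}
Here the $W_i$ are independent Brownian motions and $N_j$ counts the clicks of the $j$th counter, which occur with intensity $\Tr J_j(\rho_{t-})$. The map $U$ describes what is not detected. The record consists of the $N_j$ and of the signals $dy_i=dW_i+\Tr[\mathcal C_i(\rho_t)]dt$.

We use the standard linear construction of the solution \cite{BH,BG}. Let $\Omega$ be the canonical space of records $(y,N)$, with filtration $(\mathcal F_t)$, and let $\Theta_t$ be the shift of increments. Let $\QQ$ be the law under which the $y_i$ and $N_j$ are independent Brownian motions and unit Poisson processes. Let $\Lambda_{s,t}$ be the flow of
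\begin{equation}\label{eq:linear}
d\Lambda_t=\Big[L\,dt+\sum_i\mathcal C_i\,dy_i+\sum_j(J_j-\id)(dN_j-dt)\Big]\Lambda_{t-},\qquad\Lambda_t=\Lambda_{0,t},\quad\Lambda_0=\id.
\end{equation}
Then $\Lambda_{t+s}=\Lambda_{t,t+s}\Lambda_t$. Under $\QQ$, the map $\Lambda_{t,t+s}=\Lambda_s\circ\Theta_t$ is independent of $\mathcal F_t$ and has mean $e^{sL}$.

The flow has an explicit form. Let $dG_t=(Kdt+\sum_iC_idy_i)G_t$ with $G_0=I$. Put $G_{s,t}=G_tG_s^{-1}$ and $\Ad(G)X=GXG^*$. If the counters $j_1,\dots,j_k$ click at the times $t_1<\dots<t_k$ of $(s,t]$, then
\begin{equation}\label{eq:Dyson}
\begin{split}
\Lambda_{s,t}&=D_{t_k,t}J_{j_k}\cdots J_{j_1}D_{s,t_1},\\
D_{s,t}&=e^{m(t-s)}\sum_{n\ge0}\int_{s<u_1<\dots<u_n<t}\Ad(G_{u_n,t})\,U\cdots U\Ad(G_{s,u_1})\,du.
\end{split}
\end{equation}
In particular $\Lambda_{s,t}$ is CP.

The law $\PP_\rho$ of the record for the initial state $\rho$ has density $\Tr\Lambda_t(\rho)$ with respect to $\QQ$ on $\mathcal F_t$. Under $\PP_\rho$, the process $\rho_t=\Lambda_t(\rho)/\Tr\Lambda_t(\rho)$ solves \eqref{eq:SME}. The map $\rho\mapsto\PP_\rho$ is affine, and $\rho\le b\sigma$ implies $\PP_\rho\le b\PP_\sigma$. For every event $\Omega'$,
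\begin{equation}\label{eq:Markov}
\PP_\rho(\Theta_t^{-1}\Omega'\,|\,\mathcal F_t)=\PP_{\rho_t}(\Omega'),\qquad\PP_\rho(\Theta_t^{-1}\Omega')=\PP_{e^{tL}\rho}(\Omega').
\end{equation}

We write $\PP=\PP_{I/d}$, with expectation $\EE$. Since $\PP_\rho\le d\,\PP$, a $\PP$ almost sure statement holds for every initial state. Put
\[
Z_t=\ell(\Lambda_t),\qquad\bL_t=\Lambda_t/Z_t.
\]
Under $\PP$, the process $\bL_t$ lives in the compact set $\mathcal N$ of CP maps with $\ell=1$, and $\Tr\bL_t(\rho)$ is the density of $\PP_\rho$ with respect to $\PP$ on $\mathcal F_t$. If $f$ is continuous and positively homogeneous of degree one, a change of measure gives
\begin{equation}\label{eq:hom}
\EE[f(\bL_{t+s})\,|\,\mathcal F_t]=\EE_\QQ[f(\Lambda_sA)]\big|_{A=\bL_t}.
\end{equation}

We shall often restart the flow by means of the identity
\begin{equation}\label{eq:restart}
\bL_{t+s}=k_{t,s}\,(\bL_s\circ\Theta_t)\,\bL_t,\qquad k_{t,s}=\frac{Z_t\,\ell(\Lambda_{t,t+s})}{Z_{t+s}}.
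\end{equation}

\begin{lem}\label{lem:tech}
Let $k_t=\sup_{s\ge0}k_{t,s}$ and $\zeta=\ln\sup_{0\le s\le t\le1}\|\Lambda_{s,t}\|$. Then
\[
k_{t,s}\ge1/d,\qquad\EE[k_{t,s}|\mathcal F_t]\le1,\qquad\PP(k_t>a)\le1/a\quad(a>0).
\]
Moreover $\EE[\zeta]<\infty$ and $\zeta\circ\Theta_n=o(n)$, $\PP$ almost surely.
\end{lem}

\begin{proof}
The first bound follows from $Z_{t+s}\le\|\Lambda_{t,t+s}\|Z_t$. The process $s\mapsto Z_t\ell(\Lambda_{t,t+s})$ is a nonnegative $\QQ$ martingale, and $Z$ stays at $0$ once it vanishes. Hence $s\mapsto k_{t,s}$ is a nonnegative $\PP$ supermartingale starting at $1$. This gives the next two bounds.

We have $D_{s,t}=D_{0,t}D_{0,s}^{-1}$, and both factors solve linear equations with constant coefficients driven by $y$. Their suprema on $[0,1]$ thus have moments of all orders under $\QQ$. By \eqref{eq:Dyson},
\[
0\le\zeta\le\Big(1+\sum_jN_j(1)\Big)\ln\Big(M\sup_{t\le1}\|D_{0,t}\|\sup_{t\le1}\|D_{0,t}^{-1}\|\Big),
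\]
so $\zeta\in L^2(\QQ)$. Also $Z_1\in L^2(\QQ)$, because \eqref{eq:linear} is linear. Hence $\EE[\zeta]<\infty$. Since $\PP\circ\Theta_n^{-1}\le d\,\PP$, the Borel--Cantelli lemma gives the last claim.
\end{proof}

\subsection{Sectors}

This subsection is a continuous time version of the construction in \cite{BGP}. A subspace $V$ is \emph{invariant} if it is stable under $K$, the $C_i$, and the Kraus operators of $U$ and of the $J_j$. Equivalently, $e^{tL}$ preserves $\BB(V)$ for all $t\ge0$. In that case $\Lambda_t$ preserves $\BB(V)$, and $e^{tL^*}\Pi_V\ge\Pi_V$.

We use the following structure theorem \cite{BN,Wolf}. The sum $\HH_{\rm rec}$ of the supports of the stationary states of $e^{tL}$ is an orthogonal direct sum of minimal invariant subspaces. Each of them is the support of a stationary state $\varrho$, and $e^{tL}\tau\to\varrho$ for every state $\tau$ supported in it. If $\Pi_{\rm tr}$ is the projector onto $\HH_{\rm rec}^\perp$, then $\Tr[\Pi_{\rm tr}e^{tL}\rho]\le Me^{-\kappa t}$ for all states $\rho$.

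For such a $\varrho$, the law $\PP_\varrho$ is $\Theta_1$ invariant and ergodic. Indeed, for $F\in\mathcal F_n$, \eqref{eq:Markov} shows that the Ces\`aro means in $k$ of $\PP_\varrho(F\cap\Theta_{n+k}^{-1}\Omega')$ converge to $\PP_\varrho(F)\PP_\varrho(\Omega')$.

Let $\PP_\gamma$, $\gamma\in\mathcal P$, be the distinct laws obtained in this way. The \emph{sector} $\HH_\gamma$ is the sum of the subspaces of the decomposition whose law is $\PP_\gamma$. The average $\varrho_\gamma$ of their stationary states has support $\HH_\gamma$ and satisfies $\PP_{\varrho_\gamma}=\PP_\gamma$. We write $\Pi_\gamma$ for the projector onto $\HH_\gamma$, and $\pi_\gamma=\Ad(\Pi_\gamma)$.

\begin{prop}\label{prop:sectors}
\begin{enumerate}
\item Suppose that $\PP_\gamma(\Omega')=1$ for all $\gamma$, and let $t_n\ge n$ be deterministic times. Then $\PP$ almost surely, $\Theta_{t_n}\omega\in\Omega'$ for all large $n$.
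\item There is a random variable $\Upsilon$ with values in $\mathcal P$ such that $\PP_\gamma(\Upsilon=\gamma)=1$ and, for each $t$, $\Upsilon\circ\Theta_t=\Upsilon$ $\PP$ almost surely. The operators $E_\gamma=\lim_{t\to\infty}e^{tL^*}\Pi_\gamma$ have invariant kernels and satisfy $\Pi_\gamma\le E_\gamma\le\Pi_\gamma+\Pi_{\rm tr}$. For every $\rho$, $\PP_\rho$ almost surely,
\[
q_\gamma(t):=\Tr[E_\gamma\rho_t]=\PP_\rho(\Upsilon=\gamma\,|\,\mathcal F_t),\qquad\lim_{t\to\infty}\Tr[\Pi_\Upsilon\rho_t]=1.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Write $\PP_\tau(\Omega\setminus\Omega')=\Tr[O\tau]$ with $0\le O\le I$. A state supported in $\HH_{\rm rec}$ is dominated by a multiple of $\sum_\gamma\varrho_\gamma$, so $O\le\Pi_{\rm tr}$. By \eqref{eq:Markov}, $\PP(\Theta_t\omega\notin\Omega')\le Me^{-\kappa t}$. The Borel--Cantelli lemma gives part 1.

Distinct ergodic laws are carried by disjoint $\Theta_1$ invariant sets $\Omega_\gamma$. By part 1 their union has $\PP$ measure one. Put $\Upsilon=\gamma$ on $\Omega_\gamma$, and define $E_\gamma$ by $\Tr[E_\gamma\tau]=\PP_\tau(\Omega_\gamma)$. Testing on states supported in one sector gives $\Pi_\gamma\le E_\gamma\le\Pi_\gamma+\Pi_{\rm tr}$. Hence $E_\gamma=e^{nL^*}E_\gamma=\lim_ne^{nL^*}\Pi_\gamma$. Since $e^{tL^*}\Pi_\gamma$ is nondecreasing, this limit holds along real times. Thus $e^{tL^*}E_\gamma=E_\gamma$ for all $t$, so $\ker E_\gamma$ is invariant and $q_\gamma$ is a bounded martingale.

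By \eqref{eq:Markov}, $q_\gamma(t+n)=\PP_\rho(\Upsilon\circ\Theta_t=\gamma|\mathcal F_{t+n})$. The limit of $q_\gamma$ is therefore $\mathbf 1_{\Upsilon\circ\Theta_t=\gamma}$ for each $t$, including $t=0$. Finally $\Tr[\Pi_{\rm tr}\rho_t]$ is a nonnegative supermartingale whose mean tends to $0$, so it tends to $0$ almost surely.
\end{proof}

The $E_\gamma$ are the absorption operators of \cite{CG}. Under the hypotheses of \cite{BP}, the sectors are the lines spanned by the pointer states, and $E_\alpha=\proj\alpha$.

\subsection{Dark spaces}

Inside a sector the state need not converge, as a Hamiltonian evolution shows. We therefore compare maps up to the action of channels. For linear maps $A,B$ on $\BB(\HH)$, put
\[
\Delta(A,B)=\max\Big\{\min_T\|A-TB\|,\ \min_S\|SA-B\|\Big\},
\]
where $S$ and $T$ range over channels. This is a version of the quantum Le Cam distance (see \cite{KG}). Channels are contractions, so $\Delta(A,B)$ is the Hausdorff distance between the compact convex sets $\{TA\}_T$ and $\{TB\}_T$. Hence $\Delta$ is a positively homogeneous pseudometric. For every state $\rho$,
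\begin{equation}\label{eq:Delta}
|\Tr A(\rho)-\Tr B(\rho)|\le\Delta(A,B)\le\|A-B\|.
\end{equation}

Let $\mathcal G$ be the closure of the union, over rational $s\ge0$, of the supports of the laws of $\Lambda_s$ under $\QQ$. By independence of increments, $\mathcal G$ is a semigroup of CP maps. By right continuity it almost surely contains all the $\Lambda_{s,t}$. Its elements preserve each $\BB(\HH_\gamma)$.

\begin{definition}
A linear subspace $\mathcal D\subset\BB(\HH)$ is dark if it contains a state and if, for every $g\in\mathcal G$, there are $c\ge0$ and channels $T,S$ such that $g=cT$ and $ST=\id$ on $\mathcal D$.
\end{definition}

This is an analogue for imperfect detection of the dark subspaces of \cite{MK}. For every state $\tau\in\mathcal D$ and every $X\in\mathcal D$ we have
\begin{equation}\label{eq:isometry}
c=\Tr g(\tau),\qquad\|g(X)\|_1=c\|X\|_1.
\end{equation}
The line spanned by a state is dark, and so is any subspace of a dark space that contains a state. If $c>0$, then $g\mathcal D$ is dark and has the dimension of $\mathcal D$. Indeed, if $h\in\mathcal G$ and $(c',T',S')$ is a triple for $hg$ on $\mathcal D$, then $(c'/c,T'S,TS')$ is a triple for $h$ on $g\mathcal D$.

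Let $r_\gamma\ge1$ be the largest dimension of a dark space contained in $\BB(\HH_\gamma)$. For a linear map $A$, put
\[
\delta(A)=\inf\{\|A-B\|:\ B\text{ linear, with range contained in a dark space}\}.
\]
The function $\delta$ is $1$-Lipschitz and positively homogeneous, and $\delta(AB)\le\delta(A)\|B\|$. The next lemma says that once $\delta(\bL_t)$ is small, the later evolution has little effect.

\begin{lem}\label{lem:frozen}
$\PP$ almost surely, $\Delta(\bL_{t+s},\bL_t)\le Mk_{t,s}\,\delta(\bL_t)$ for all $s,t\ge0$.
\end{lem}

\begin{proof}
Put $A=\bL_t$, $g=\Lambda_{t,t+s}$ and $z=\ell(gA)$. Then $\bL_{t+s}=gA/z$ and $k_{t,s}=\ell(g)/z$. Let $B$ have range in a dark space, let $c\le\|g\|$ be the constant of $g$ on this space, and put $\varepsilon=\|A-B\|$. By definition $\Delta(gB,cB)=0$. Hence
\[
\Delta(gA,cA)\le(\|g\|+c)\varepsilon\le2d\,\ell(g)\varepsilon.
\]
By \eqref{eq:Delta}, $|z-c|$ obeys the same bound. As $\|A\|\le d$, we get $\Delta(gA,zA)\le2d(1+d)\ell(g)\varepsilon$. Divide by $z$ and take the infimum over $B$.
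\end{proof}

We now bound $\delta$ by a singular value. This is where the definition of a sector is used.

\begin{lem}\label{lem:rank}
Let $\gamma\in\mathcal P$, $r=r_\gamma$, $g\in\mathcal G$ and $z=\Tr g(\varrho_\gamma)$. If $z>0$, then for $A=g$ and for $A=g\pi_\gamma$,
\[
a_r(A)\ge z/M,\qquad\delta(A)\le M(\|A\|/z)^r\,a_{r+1}(A).
\]
In particular, $\delta(g\pi_\gamma)\le Ma_{r+1}(g\pi_\gamma)$ for every $g\in\mathcal G$.
\end{lem}

\begin{proof}
Fix a dark space $\mathcal D_0\subset\BB(\HH_\gamma)$ of dimension $r$ and a state $\tau\in\mathcal D_0$. Let $\varrho$ be the Ces\`aro limit of $e^{nL}\tau$. The law $\PP_\varrho$ is $\Theta_1$ invariant and absolutely continuous with respect to the ergodic law $\PP_\gamma$, so the two laws are equal. Comparing densities and using continuity, we get $\Tr h(\varrho)=\Tr h(\varrho_\gamma)$ for all $h\in\mathcal G$. Thus $\Tr g(\varrho)=z$, and for some $n$
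\[
\EE_\QQ[\Tr g\Lambda_n(\tau)]=\Tr g(e^{nL}\tau)>\frac z2=\frac z2\,\EE_\QQ[\Tr\Lambda_n(\tau)].
\]
Hence some $h\in\mathcal G$ satisfies $\Tr gh(\tau)>\frac z2\Tr h(\tau)$, and in particular $h(\tau)\ne0$. The space $\mathcal D=h\mathcal D_0\subset\BB(\HH_\gamma)$ is dark and has dimension $r$. By \eqref{eq:isometry}, $|AX|\ge z|X|/M$ for $X\in\mathcal D$. This proves the first bound.

The space $A\mathcal D=g\mathcal D$ is dark too. Let $P$ be the Hilbert--Schmidt orthogonal projector onto it. If $X_1,\dots,X_r$ is an orthonormal basis of $\mathcal D$ and $|X|=1$, then
\[
(z/M)^r\,|(\id-P)AX|\le|AX_1\wedge\dots\wedge AX_r\wedge AX|\le a_1(A)^r\,a_{r+1}(A).
\]
Since $\delta(A)\le\|A-PA\|$, the second bound follows. Finally $\Pi_\gamma\le M\varrho_\gamma$ gives $\|g\pi_\gamma\|\le Mz$. This yields the last claim, also when $z=0$.
\end{proof}

\section{Convergence and collapse}

\subsection{Wave function collapse}

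We first prove convergence without a rate and locate the accumulation points.

\begin{lem}\label{lem:acc}
$\PP$ almost surely, $(\bL_t)$ is Cauchy for $\Delta$ as $t\to\infty$, and the range of every accumulation point of $(\bL_n)_{n\in\mathbb N}$ in $\mathcal N$ is a dark space contained in $\BB(\HH_\Upsilon)$.
\end{lem}

\begin{proof}
For a real linear functional $\phi$ on the space of maps, put $h_\phi(A)=\max_T\phi(TA)$, the maximum being over channels. The Hausdorff distance between compact convex sets is the uniform distance between their support functions, so
\[
\Delta(A,B)=\sup_{\|\phi\|\le1}|h_\phi(A)-h_\phi(B)|.
\]
Choose a measurable maximizer $T(\omega)$ for $h_\phi(\Lambda_s(\omega)A)$. The map $\EE_\QQ[T\Lambda_s]$ is CP and preserves the trace. Therefore
\[
\EE_\QQ[h_\phi(\Lambda_sA)]=\phi\big(\EE_\QQ[T\Lambda_s]A\big)\le h_\phi(A).
\]
By \eqref{eq:hom}, $h_\phi(\bL_t)$ is a bounded right continuous supermartingale. Almost surely it converges for all $\phi$ in a countable dense set. The functions $\phi\mapsto h_\phi(\bL_t)$ are $d$-Lipschitz, so the convergence is uniform on the unit ball. This is the Cauchy property.

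For rational $s\ge0$, the function $\psi_s(A)=\EE_\QQ[\Delta(\Lambda_sA,\ell(\Lambda_sA)A)]$ is continuous on $\mathcal N$. The change of measure in \eqref{eq:hom} gives
\[
\psi_s(\bL_n)=\EE[\Delta(\bL_{n+s},\bL_n)\,|\,\mathcal F_n].
\]
The integrand is bounded and tends to $0$ almost surely. By Hunt's dominated convergence lemma for conditional expectations, $\psi_s(\bL_n)\to0$ almost surely. So every accumulation point $A$ satisfies $\psi_s(A)=0$ for all rational $s$.

By continuity, $\Delta(gA,cA)=0$ for all $g\in\mathcal G$, where $c=\ell(gA)$. If $c>0$, this gives channels with $gA=cTA$ and $STA=A$. If $c=0$, then $gA=0$ and we take $T=S=\id$. The range of $A$ contains the state $A(I/d)$, so it is dark. By Proposition~\ref{prop:sectors} this state is supported in $\HH_\Upsilon$. Since $A$ is positive, its range lies in $\BB(\HH_\Upsilon)$.
\end{proof}

\begin{thm}\label{thm:collapse}
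For every equation \eqref{eq:SME} there is a random CP map $R$, whose range is a dark space contained in $\BB(\HH_\Upsilon)$, such that $d\PP_\rho=\Tr R(\rho)\,d\PP$ for all states $\rho$, and
\begin{equation}\label{eq:main}
\lim_{t\to\infty}\Delta(\bL_t,R)=0\quad\PP\text{-a.s.},\qquad\EE[\Delta(\bL_t,R)]\le Me^{-\kappa t}.
\end{equation}
Put $\rho_\infty=R(\rho)/\Tr R(\rho)$. There are random channels $T_t,S_t$, which do not depend on $\rho$, such that for all $\rho$ and $t$
\begin{equation}\label{eq:states}
\EE_\rho\Big[\|\rho_t-T_t(\rho_\infty)\|_1+\|S_t(\rho_t)-\rho_\infty\|_1+1-\Tr[\Pi_\Upsilon\rho_t]\Big]\le Me^{-\kappa t}.
\end{equation}
\end{thm}

Thus $R(\omega)\PP(d\omega)$ is an instrument. Applied to $\rho$ at time $0$, it produces an outcome of law $\PP_\rho$ and leaves the system in the state $\rho_\infty$. Under the hypotheses of \cite{BP}, $R=d\,\Ad(\proj\Upsilon)$, and we recover the von Neumann measurement together with $\rho_t\to\proj\Upsilon$.

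\begin{proof}
Let $R$ be a measurable choice of an accumulation point of $(\bL_n)$, for instance the lexicographically smallest one. Lemma~\ref{lem:acc} gives the claim on its range and the almost sure convergence. By \eqref{eq:Delta}, the bounded density martingale $\Tr\bL_t(\rho)$ converges to $\Tr R(\rho)$, which is therefore $d\PP_\rho/d\PP$.

To obtain a rate, consider the functions
\[
f_*(A)=\prod_{\gamma\in\mathcal P}\|(\id-\pi_\gamma)A\|^{1/|\mathcal P|},\qquad
f_\gamma(A)=\prod_{k=1}^{r_\gamma+1}a_k(A\pi_\gamma)^{1/(r_\gamma+1)}.
\]
They are continuous and positively homogeneous of degree one. For $g,h\in\mathcal G$, invariance of $\BB(\HH_\gamma)$ gives
\[
(\id-\pi_\gamma)gh=(\id-\pi_\gamma)g(\id-\pi_\gamma)h,\qquad gh\pi_\gamma=g\pi_\gamma h\pi_\gamma.
\]
Since $a_1\cdots a_k$ is the norm of the $k$th exterior power, all these functions are submultiplicative on $\mathcal G$.

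They also vanish at every accumulation point $A$ of $(\bL_n)$. Indeed, $(\id-\pi_\Upsilon)A=0$. Moreover the CP map $A\pi_\gamma$ has range in $\BB(\HH_\gamma)\cap\operatorname{ran}A$. This range is either zero or dark, so its dimension is at most $r_\gamma$.

Let $f$ be any of these functions and put $u(t)=\EE_\QQ[f(\Lambda_t)]=\EE[f(\bL_t)]$. The function $u$ is bounded, and $u(n)\to0$ by dominated convergence. By independence of increments, $u(t+s)\le u(t)u(s)$. It follows that
\begin{equation}\label{eq:decay}
\EE_\QQ[f(\Lambda_t)]\le Me^{-\kappa t}.
\end{equation}

Next, for $g,h\in\mathcal G$ and any $\gamma$,
\[
\delta(gh)\le\delta(g\pi_\gamma)\|h\|+\|g\|\,\|(\id-\pi_\gamma)h\|.
\]
Choose $\gamma$ to minimize the last norm and apply Lemma~\ref{lem:rank}. This gives
\[
\delta(gh)\le M\sum_\gamma f_\gamma(g)\,\|h\|+\|g\|\,f_*(h).
\]
Take $g=\Lambda_{t/2,t}$ and $h=\Lambda_{t/2}$. Under $\QQ$ they are independent and their norms have mean at most $d$. So \eqref{eq:decay} yields
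\[
\EE[\delta(\bL_t)]=\EE_\QQ[\delta(\Lambda_t)]\le Me^{-\kappa t}.
\]
By Lemmas~\ref{lem:tech} and~\ref{lem:frozen}, $\EE[\Delta(\bL_{t+s},\bL_t)]\le M\EE[\delta(\bL_t)]$ for all $s$. Letting $s\to\infty$ proves \eqref{eq:main}.

Choose measurable channels $T_t,S_t$ such that $\|\bL_t-T_tR\|$ and $\|S_t\bL_t-R\|$ are at most $\Delta(\bL_t,R)$. For nonzero $X,Y\ge0$ we have $\|X/\Tr X-Y/\Tr Y\|_1\le2\|X-Y\|_1/\Tr Y$. Hence
\begin{equation}\label{eq:pathwise}
\|\rho_t-T_t(\rho_\infty)\|_1+\|S_t(\rho_t)-\rho_\infty\|_1\le\frac{4\Delta(\bL_t,R)}{\Tr R(\rho)}.
\end{equation}
Integrating against $d\PP_\rho=\Tr R(\rho)d\PP$ bounds the two norms in \eqref{eq:states}.

For the remaining term, let $\beta$ be an $\mathcal F_t$ measurable minimizer of $\|(\id-\pi_\beta)\bL_t\|$ and put $v=1-\Tr[\Pi_\beta\rho_t]$. Then $\EE_\rho[v]\le\EE[f_*(\bL_t)]$, and $\PP_\rho(\Upsilon\ne\beta|\mathcal F_t)=1-q_\beta(t)\le v$. Therefore $\EE_\rho[1-\Tr[\Pi_\Upsilon\rho_t]]\le2\EE[f_*(\bL_t)]$, and \eqref{eq:decay} concludes the proof.
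\end{proof}

\subsection{Exact rate of convergence}

The constant $\kappa$ above is not explicit. We now determine almost sure rates, using the multiplicative ergodic theorem in the following form \cite{Ruelle}. Let $\Theta$ be ergodic, let $A$ be a random matrix, not necessarily invertible, with $\ln^+\|A\|$ integrable, and put $A_n=(A\circ\Theta^{n-1})\cdots A$. There are constants $\lambda_k\in[-\infty,\infty)$ such that almost surely $\frac1n\ln a_k(A_n)\to\lambda_k$ for all $k$ and, simultaneously for all vectors $X$, $\frac1n\ln|A_nX|$ converges to one of the $\lambda_k$ or to $-\infty$.

By Lemma~\ref{lem:tech} this applies under each $\PP_\gamma$ to $\Lambda$, to its quotients and to its exterior powers. The limits then hold along real times. Indeed, passing from time $n$ to $t\in[n,n+1]$, or from $t$ to $n+1$, multiplies norms and singular values by at most $e^{o(n)}$.

Let $\lambda_k^\gamma$ be the exponents of $\Lambda$ under $\PP_\gamma$, with $\lambda_k^\gamma=-\infty$ for $k>d^2$. Since $1/Z_t$ is a nonnegative $\PP$ supermartingale, $\lambda_1^\gamma\ge0$. By Proposition~\ref{prop:sectors}, for $\PP$ almost every $\omega$ there is an $n$ such that the conclusions of the ergodic theorem for $\PP_{\Upsilon(\omega)}$ hold at $\Theta_n\omega$. We call this \emph{restarting at a large integer time}. Since $1/d\le k_{n,s}\le k_n<\infty$, it gives
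\begin{equation}\label{eq:top}
\lim_{t\to\infty}\frac1t\ln Z_t=\lambda_1^\Upsilon\qquad\PP\text{-a.s.}
\end{equation}

\begin{thm}\label{thm:gap}
For each $\gamma$, the exponent $\lambda_1^\gamma$ has multiplicity $r_\gamma$. Put $\mu_\gamma=\lambda_1^\gamma-\lambda_{r_\gamma+1}^\gamma\in(0,\infty]$. For every $\rho$,
\[
\limsup_{t\to\infty}\frac1t\ln\Delta(\bL_t,R)\le-\mu_\Upsilon\qquad\PP_\rho\text{-a.s.}
\]
If $\rho$ is supported in $\HH_{\rm rec}$, or if all the maps $J_j$ are invertible (in particular if $m=0$), then the limit exists and equals $-\mu_\Upsilon$.
\end{thm}

\begin{proof}
The map $T_tR$ has rank at most $r_\Upsilon$, so
\begin{equation}\label{eq:lower}
a_{r_\Upsilon+1}(\bL_t)\le M\Delta(\bL_t,R).
\end{equation}
By \eqref{eq:main} and the Borel--Cantelli lemma, the right side decays exponentially along integers. Hence $\mu_\gamma>0$.

Under $\PP_\gamma$ we have $\Tr\bL_t(\varrho_\gamma)\to\Tr R(\varrho_\gamma)>0$. Lemma~\ref{lem:rank} with $A=g=\Lambda_t$ then gives
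\[
\liminf_{t\to\infty}a_{r_\gamma}(\bL_t)>0,\qquad\delta(\bL_t)=O\big(a_{r_\gamma+1}(\bL_t)\big).
\]
The first relation gives the multiplicity. The second gives $\limsup\frac1t\ln\delta(\bL_t)\le-\mu_\Upsilon$ under each $\PP_\gamma$. By \eqref{eq:restart}, $\delta(\bL_{n+s})\le d\,k_n\,\delta(\bL_s\circ\Theta_n)$, so restarting at a large integer time extends this bound to $\PP$. Now Lemma~\ref{lem:frozen} gives $\Delta(\bL_t,R)\le Mk_n\delta(\bL_n)$ for $n=\lfloor t\rfloor$, and Lemma~\ref{lem:tech} gives $k_n\le n^2$ for large $n$. This proves the upper bound.

If $\rho$ is supported in $\HH_{\rm rec}$, then $\PP_\rho\ll\sum_\gamma\PP_\gamma$ and \eqref{eq:lower} gives the lower bound. If the $J_j$ are invertible, so is $\bL_n$, and \eqref{eq:restart} gives
\[
a_k(\bL_{n+s})\ge d^{-1}a_{d^2}(\bL_n)\,a_k(\bL_s\circ\Theta_n).
\]
We restart at a large integer time and use \eqref{eq:lower} again.
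\end{proof}

We turn to the weights $q_\alpha(t)$. More generally, fix an operator $E\ge0$ whose kernel is invariant. This covers $E_\alpha$, as well as $I-\Pi_\gamma$ and $\Pi_{\rm tr}$. We treat the true and the estimated trajectory together. Let $\sigma$ be a state with $\PP_\rho\ll\PP_\sigma$, for instance one with $\supp\rho\subset\supp\sigma$, and put $\sigma_t=\Lambda_t(\sigma)/\Tr\Lambda_t(\sigma)$.

For an invariant subspace $V$, define
\[
s_\gamma(E,V)=\lim_{n\to\infty}\frac1n\,\EE_\gamma\Big[\ln\frac{\Tr\Lambda_n(\varrho_\gamma)}{\Tr[E\Lambda_n(\Pi_V)]}\Big]\in[0,\infty].
\]
The existence of this limit is shown below. For $E=E_\alpha$ and $V\not\subset\ker E_\alpha$, it is the relative entropy rate of $\PP_\gamma$ with respect to $\PP_{\Pi_V/\dim V}(\,\cdot\,|\Upsilon=\alpha)$. In particular $s_\gamma(E_\alpha,\HH)$ is the quantity $s(\gamma|\alpha)$ of \eqref{eq:BGP}.

Let $\mathcal A$ be the unital algebra generated by $K$, the $C_i$ and the Kraus operators of $U$, without taking adjoints. Let $\mathcal K_j$ be the span of the Kraus operators of $J_j$. Define a subspace $V_t$, constant between clicks, by
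\[
V_0=\ker E+\mathcal A\supp\sigma,\qquad V_t=\ker E+\mathcal A\,\mathcal K_jV_{t-}\quad\text{when counter $j$ clicks},
\]
where products denote linear spans. It depends only on the ordered list of counters that have clicked, so it has countably many possible values.

\medskip
\noindent\textbf{Assumption (L):} $E\mathcal K_j\subset E\mathcal A$ for $j=1,\dots,m$.
\medskip

Under (L), every $\mathcal A$-stable subspace containing $\ker E$ is invariant. So $V_t$ is invariant and nonincreasing, and it is eventually equal to some $V_\infty$.

The assumption is empty for diffusive equations. It also holds when every counter has losses, that is, when $J_j=\nu_j\id+\eta_j\Ad(B_j)$ with efficiency $\eta_j<1$, and $U$ contains the missed part $(1-\eta_j)\Ad(B_j)$. If there are no counters, or if all these counters have dark count rates $\nu_j>0$, then $V_\infty=V_0$. Finally, (L) holds for $E=\proj\alpha$ in the QND case, whatever the efficiencies.

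\begin{thm}\label{thm:rate}
Let $E\ge0$ have an invariant kernel and let $\PP_\rho\ll\PP_\sigma$.
\begin{enumerate}
\item $\PP_\rho$ almost surely, the limit
\[
\xi=-\lim_{t\to\infty}\frac1t\ln\Tr[E\sigma_t]
\]
exists and satisfies $\xi\ge s_\Upsilon(E,\HH)$. It lies in a finite subset of $[0,\infty]$ that does not depend on $\rho$ or $\sigma$. Moreover $s_\gamma(E,\HH)>0$ whenever $\HH_\gamma\subset\ker E$.
\item Under Assumption (L), $\xi=s_\Upsilon(E,V_\infty)$, $\PP_\rho$ almost surely.
\end{enumerate}
\end{thm}

For part 2 we must show that the trajectory does not fall by accident into a subspace of slowly growing vectors. The same issue arises for i.i.d.\ matrices in \cite{FK}. Here it is settled by the following lemma, which does not use (L).

\begin{lem}\label{lem:support}
We have $\supp\Lambda_t(\sigma)\subset V_t$. For each fixed subspace $Y\supset\ker E$, and for $dt\otimes\QQ$ almost every $(t,\omega)$,
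\[
\supp\Lambda_t(\sigma)\subset Y\quad\Longrightarrow\quad V_t\subset Y.
\]
\end{lem}

\begin{proof}
Let $\mathcal A_0$ be the unital algebra generated by $K$ and the $C_i$. The equation for $G$ can be solved inside $\mathcal A_0$, so $G_t$ and $G_t^{-1}$ belong to $\mathcal A_0$. The first claim then follows from \eqref{eq:Dyson}.

We next show that for fixed vectors $v,x$,
\begin{equation}\label{eq:zeroone}
v\not\perp\mathcal A_0x\quad\Longrightarrow\quad\langle v,G_tx\rangle\ne0\ \text{ for $dt\otimes\QQ$ almost every }(t,\omega).
\end{equation}
Put $x_t=G_tx$, and suppose that $\Sigma=\{(t,\omega):\langle v,x_t\rangle=0\}$ has positive measure. Let $\mathcal V$ be the subspace of vectors $w$ such that $\langle w,x_t\rangle=0$ almost everywhere on $\Sigma$. It contains $v$. The quadratic variation of a real continuous semimartingale does not charge its zero set. Applying this to the real and imaginary parts of $\langle w,x_t\rangle$ gives $C_i^*\mathcal V\subset\mathcal V$ for all $i$.

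Thus $P=\Pi_{\mathcal V}$ satisfies $PC_i=PC_iP$. Let $dF_t=\sum_iPC_iP\,F_t\,dy_i$ with $F_0=I$. By variation of constants,
\[
F_t^{-1}Px_t=Px+\int_0^tF_s^{-1}PKx_s\,ds.
\]
The right side is continuously differentiable, so its derivative vanishes almost everywhere on its zero set. Hence $PKx_t=0$ almost everywhere on $\Sigma$, that is, $K^*\mathcal V\subset\mathcal V$. So $\mathcal V^\perp$ is stable under $\mathcal A_0$. At some point of $\Sigma$ we have $x_t\in\mathcal V^\perp$, and then $x=G_t^{-1}x_t\in\mathcal V^\perp$. This gives $v\perp\mathcal A_0x$ and proves \eqref{eq:zeroone}.

Now let $B_1,\dots,B_n$ be operators with $v\not\perp\mathcal A_0B_n\mathcal A_0\cdots B_1\mathcal A_0x$. We claim that
\begin{equation}\label{eq:amplitude}
\langle v,G_{u_n,t}B_nG_{u_{n-1},u_n}\cdots B_1G_{0,u_1}x\rangle\ne0
\end{equation}
for almost every $u_1<\dots<u_n<t$ and almost every $y$. Choose $a\in\mathcal A_0$ with $(aB_n)^*v\not\perp\mathcal A_0B_{n-1}\cdots B_1\mathcal A_0x$, and put $x'=G_{u_{n-1},u_n}\cdots B_1G_{0,u_1}x$. By induction on $n$, $\langle v,aB_nx'\rangle\ne0$ almost everywhere. Since $G_{u_n,t}$ is independent of $x'$, the claim follows from Fubini's theorem and \eqref{eq:zeroone} applied to $B_nx'$.

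Finally, fix one of the countably many click lists $j_1,\dots,j_k$ for which $V_t\not\subset Y$. As $\ker E$ is invariant and contained in $Y$, there are $v\perp Y$ and $x\in\supp\sigma$ with $v\not\perp\mathcal A\mathcal K_{j_k}\mathcal A\cdots\mathcal K_{j_1}\mathcal Ax$. Expanding the elements of $\mathcal A$, we find $B_1,\dots,B_n$ as above. This list consists of Kraus operators of $J_{j_1},\dots,J_{j_k}$, in this order, interlaced with Kraus operators of $U$.

By \eqref{eq:Dyson}, $\langle v,\Lambda_t(\proj x)v\rangle$ is at least the integral of the squared modulus of \eqref{eq:amplitude} over the times attached to $U$, the other times being the click times. Under $\QQ$, given the list, the click times have a density and are independent of $y$. So this integral is positive for almost every $(t,\omega)$ with that list. Then $\supp\Lambda_t(\sigma)\not\subset Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
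Let $\pi=\Ad(\Pi_{\supp E})$. Since $\ker E$ is invariant, $\pi\Lambda_t=\pi\Lambda_t\pi$, so $\pi\Lambda_t$ is a cocycle. For $X\ge0$, $\Tr[EX]$ is comparable to $|\pi X|$. Apply the multiplicative ergodic theorem to this cocycle, and restart at a large integer time $n$ with the vector $\pi\Lambda_n(\sigma)$. We find that $\frac1t\ln\Tr[E\Lambda_t(\sigma)]$ converges almost surely, with limit in a fixed finite set. Since $\PP_\rho\ll\PP_\sigma$, we have $\Tr\bL_t(\sigma)\to\Tr R(\sigma)>0$, $\PP_\rho$ almost surely. Together with \eqref{eq:top}, this shows that $\xi$ exists and lies in a fixed finite set.

For any subspace $V$, put
\[
\chi(\omega,V)=\limsup_{t\to\infty}\frac1t\ln\Tr[E\Lambda_t(\Pi_V)].
\]
Here $\Pi_V$ may be replaced by any nonnegative operator with support $V$. Thus $\xi=\lambda_1^\Upsilon-\chi(\omega,\supp\sigma)$ and, for each $t$, almost surely
\begin{equation}\label{eq:chi}
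\chi(\omega,\supp\sigma)=\chi(\Theta_t\omega,\supp\Lambda_t(\sigma)).
\end{equation}

Let $V$ be invariant and put $u_n=\Tr[E\Lambda_n(\Pi_V)]$. The operator $\pi\Lambda_n(\Pi_V)$ is supported in the support of $\pi(\Pi_V)$, so it is at most $c\,u_n\pi(\Pi_V)$ for a constant $c=c(E,V)$. Hence $u_{n+k}\le c\,u_n\,(u_k\circ\Theta_n)$. By Kingman's subadditive ergodic theorem \cite{Ruelle}, $\frac1n\ln u_n$ converges $\PP_\gamma$ almost surely to $\lim\frac1n\EE_\gamma[\ln u_n]\in[-\infty,\infty)$. The case $E=I$, $V=\HH_\gamma$ gives $\lim\frac1n\EE_\gamma[\ln\Tr\Lambda_n(\varrho_\gamma)]=\lambda_1^\gamma$. So $s_\gamma(E,V)$ is well defined, and
\begin{equation}\label{eq:Kingman}
\chi(\omega,V)=\lambda_1^\gamma-s_\gamma(E,V)\qquad\PP_\gamma\text{-a.s.}
\end{equation}

The right side of \eqref{eq:chi} is at most $\chi(\Theta_t\omega,\HH)$. Restarting at a large integer time gives $\xi\ge s_\Upsilon(E,\HH)$. If $\HH_\gamma\subset\ker E$, then \eqref{eq:states} for $\rho=I/d$ and the Borel--Cantelli lemma show that $\Tr[E\bL_n(I)]$ decays exponentially on $\{\Upsilon=\gamma\}$. Hence $s_\gamma(E,\HH)>0$. This proves part 1.

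For part 2, note that $\chi(\omega',V+V')=\max\{\chi(\omega',V),\chi(\omega',V')\}$ and $\chi(\omega',\ker E)=-\infty$. So $Y_a(\omega')=\{x:\chi(\omega',\mathbb Cx)\le a\}$ is a subspace containing $\ker E$, and $\chi(\omega',V)\le a$ if and only if $V\subset Y_a(\omega')$. Apply Lemma~\ref{lem:support} to $Y_a(\omega')$ for each rational $a$. By Fubini's theorem, for almost every $t$,
\[
\chi\big(\omega',\supp\Lambda_t(\omega)(\sigma)\big)=\chi(\omega',V_t(\omega))\qquad\text{for $\QQ\otimes\PP$ almost every }(\omega,\omega').
\]
Choose such a time $t_n$ in each interval $[n,n+1]$. By \eqref{eq:Markov}, the joint law under $\PP$ of the record up to time $t$ and of $\Theta_t\omega$ is absolutely continuous with respect to $\QQ|_{\mathcal F_t}\otimes\PP$. With \eqref{eq:chi} we obtain, almost surely and for all $n$,
\[
\chi(\omega,\supp\sigma)=\chi(\Theta_{t_n}\omega,V_{t_n}).
\]
Under (L), the countably many possible values of $V_t$ are invariant, so \eqref{eq:Kingman} holds for all of them simultaneously. By Proposition~\ref{prop:sectors}, the right side equals $\lambda_1^\Upsilon-s_\Upsilon(E,V_\infty)$ for large $n$.
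\end{proof}

In the QND case, $\PP_\gamma$ is the law of independent Brownian motions with drifts $r(i|\gamma)$ and Poisson processes with intensities $\theta(j|\gamma)$. Therefore
\[
s_\gamma(E_\alpha,\HH)=\frac12\sum_i\big(r(i|\alpha)-r(i|\gamma)\big)^2+\sum_j\Big(\theta(j|\gamma)\ln\frac{\theta(j|\gamma)}{\theta(j|\alpha)}-\theta(j|\gamma)+\theta(j|\alpha)\Big).
\]
If $\langle\alpha|\sigma|\alpha\rangle>0$, then $V_t=\HH$ until a counter with $\theta(j|\alpha)=0$ clicks, and $V_t=\ker E_\alpha$ afterwards. We recover the rate and the finite time extinction found in \cite{BP}.

\begin{remark}
The extra hypotheses for equality in Theorems~\ref{thm:gap} and~\ref{thm:rate} cannot be dropped. Take $d=5$, with orthonormal basis $|0\rangle$ and $|\alpha,\epsilon\rangle$, where $\alpha\in\{1,2\}$ and $\epsilon=\pm1$. Let $C_1|\alpha,\epsilon\rangle=\alpha\epsilon|\alpha,\epsilon\rangle$ and $C_1|0\rangle=0$. Let $J_1$ be conjugation by the unitary that changes the sign of $\epsilon$ and fixes $|0\rangle$. Put $U=0$, $K=-\frac12(C_1^2+I+\proj0)$ and
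\[
J_2(X)=\langle0|X|0\rangle\,\tau,\qquad\tau=\tfrac13\big(\proj{1,+}+\proj{1,-}+\proj{2,+}\big).
\]
There are two sectors, labelled by $\alpha$. Start from $\rho=\sigma=I/5$.

With probability $1/5$ the second counter clicks, and the state becomes $\tau$. Count time from this click. Then $N_1$ is a unit Poisson process, and $y_1$ is a Brownian motion with drift $2\alpha\epsilon(-1)^{N_1(t)}$, where $(\alpha,\epsilon)$ is uniform over the three labels in $\tau$. The weight $q_2(t)$ is the posterior probability of the label $(2,+)$. If the true label is $(1,\epsilon)$, Girsanov's formula gives $\xi=\frac12(4-2\epsilon)^2$ for $E=E_2$.

So on $\{\Upsilon=1\}$ the rate takes each of the values $2$ and $18$ with positive probability, and \eqref{eq:BGP} is strict with positive probability. In both cases the smallest invariant subspace containing $\supp\rho_t$ is $\HH_1\oplus\HH_2$, so this subspace does not determine the rate either.

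After the same click $\Lambda_t$ has rank one, so $\Delta(\bL_t,R)=0$ by Lemma~\ref{lem:frozen}. Yet $\mu_1<\infty$. Indeed, under $\PP_1$ the second counter never clicks, and $\Lambda_t$ is a unitary conjugation composed with a diagonal map whose entries are $e^{O(t)}$. We do not know whether the upper limit in Theorem~\ref{thm:gap} is always a limit.
\end{remark}

\subsection{Stability}

An observer who does not know $\rho$ starts from a trial state $\sigma$ and computes $\sigma_t$ from the record. Suppose that $\rho\le b\sigma$, and put $\sigma_\infty=R(\sigma)/\Tr R(\sigma)$. Apply \eqref{eq:states} to both states, and use $\PP_\rho\le b\PP_\sigma$ and the contractivity of $T_t$ and $S_t$. For every equation we obtain
\begin{equation}\label{eq:error}
\EE_\rho\Big[\,\big|\,\|\rho_t-\sigma_t\|_1-\|\rho_\infty-\sigma_\infty\|_1\big|\,\Big]\le Mb\,e^{-\kappa t}.
\end{equation}
So the estimation error always converges exponentially fast. It remains to decide when its limit is zero.

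\medskip
\noindent\textbf{Assumption (D):} There is no pair of states $\tau,\tau'$ such that for all $t\ge0$, $\QQ$ almost surely,
\begin{equation}\label{eq:pair}
\Tr\Lambda_t(\tau)=\Tr\Lambda_t(\tau')\qquad\text{and}\qquad\Tr[\Lambda_t(\tau)\Lambda_t(\tau')]=0.
\end{equation}

In words, two states with the same record statistics cannot remain orthogonal forever. This is a finite algebraic condition. By It\^o's formula, $\EE_\QQ[\Lambda_t\otimes\Lambda_t]=e^{tL_2}$ with
\[
L_2=L\otimes\id+\id\otimes L+\sum_i\mathcal C_i\otimes\mathcal C_i+\sum_j(J_j-\id)\otimes(J_j-\id).
\]
Let $\mathsf F$ be the swap on $\HH\otimes\HH$. Take expectations of the nonnegative variables $(\Tr\Lambda_t(\tau-\tau'))^2$ and $\Tr[\Lambda_t(\tau)\Lambda_t(\tau')]$. By the Cayley--Hamilton theorem, \eqref{eq:pair} is equivalent to
\[
\Tr\big[L_2^k\big((\tau-\tau')\otimes(\tau-\tau')\big)\big]=0,\qquad\Tr\big[\mathsf F\,L_2^k(\tau\otimes\tau')\big]=0,\qquad0\le k<d^4.
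\]

\begin{thm}\label{thm:stab}
For every equation \eqref{eq:SME}, the following are equivalent.
\begin{enumerate}
\item Assumption (D) holds.
\item $\EE_\rho\|\rho_t-\sigma_t\|_1\le Mb\,e^{-\kappa t}$ for all $t$, whenever $\rho\le b\sigma$.
\item $\|\rho_t-\sigma_t\|_1\to0$ in $\PP_\rho$ probability whenever $\supp\rho\subset\supp\sigma$.
\end{enumerate}
If they hold and $\PP_\rho\ll\PP_\sigma$, then $\PP_\rho$ almost surely the limit $\lim_{t\to\infty}\frac1t\ln\|\rho_t-\sigma_t\|_1$ exists and is at most $-\mu_\Upsilon<0$.
\end{thm}

\begin{proof}
Assume (D). Let $\mathcal D$ be a dark space that is stable under adjoints, and suppose $\dim\mathcal D\ge2$. Then $\mathcal D$ contains a nonzero traceless Hermitian operator. After scaling, this operator is $\tau-\tau'$ for two orthogonal states. On $\mathcal D$ we have $\Lambda_t=cT$, and $\EE_\QQ[c]=1$ by \eqref{eq:isometry}. Hence $\Tr\Lambda_t(\tau-\tau')=0$ and
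\[
\EE_\QQ\|\Lambda_t(\tau)-\Lambda_t(\tau')\|_1=2=\EE_\QQ[\Tr\Lambda_t(\tau)+\Tr\Lambda_t(\tau')].
\]
The triangle inequality is thus almost surely an equality, which means that $\Lambda_t(\tau)$ and $\Lambda_t(\tau')$ have orthogonal supports. This contradicts (D). Applying this to the range of $R$, we see that $R$ has rank one. So $\rho_\infty=\sigma_\infty$, and \eqref{eq:error} gives 2.

Clearly 2 implies 3. If a pair $\tau,\tau'$ satisfies \eqref{eq:pair}, take $\rho=\tau$ and $\sigma=(\tau+\tau')/2$. Then $\sigma_t=(\tau_t+\tau'_t)/2$ with $\tau_t$ orthogonal to $\tau'_t$, so $\|\rho_t-\sigma_t\|_1=1$. Thus 3 implies 1.

For the last claim, note that $\rho_t\wedge\sigma_t=\rho_t\wedge(\sigma_t-\rho_t)$, and that contracting $\rho_t\wedge\sigma_t$ with the trace gives $\sigma_t-\rho_t$. So $\|\rho_t-\sigma_t\|_1$ is comparable to
\[
|\rho_t\wedge\sigma_t|=\frac{|(\wedge^2\Lambda_t)(\rho\wedge\sigma)|}{\Tr\Lambda_t(\rho)\,\Tr\Lambda_t(\sigma)}.
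\]
The limit exists by the argument for part 1 of Theorem~\ref{thm:rate}, applied to the cocycle $\wedge^2\Lambda_t$. The bound follows from $\rho_\infty=\sigma_\infty$, from \eqref{eq:pathwise} and from Theorem~\ref{thm:gap}.
\end{proof}

In the QND case, (D) is the nondegeneracy condition of \cite{BP}. Two pointer states with the same record law satisfy \eqref{eq:pair}. If there are no such states, all sectors are lines and $R$ has rank one.

For diffusive equations the support of the trial state can be much smaller than that of the true state.

\begin{prop}
Suppose that $m=0$ and that $\supp\rho$ lies in the smallest invariant subspace containing $\supp\sigma$. Then $\PP_\rho\ll\PP_\sigma$. In particular, if (D) holds and the only invariant subspaces are $\{0\}$ and $\HH$, then $\|\rho_t-\sigma_t\|_1$ decays exponentially, $\PP_\rho$ almost surely, for all states $\rho$ and $\sigma$.
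\end{prop}

\begin{proof}
Take $E=I$. Then $V_t=V_0$ is the invariant subspace in the statement. Put $Y(\omega)=\ker R(\omega)^*(I)$. By \eqref{eq:restart} and Lemma~\ref{lem:tech}, for $X\ge0$ we have $\Tr R(X)=0$ if and only if $\supp\Lambda_t(X)\subset Y(\Theta_t\omega)$. Use Lemma~\ref{lem:support} and Fubini's theorem as in the proof of Theorem~\ref{thm:rate}. For a suitable $t$, $\PP$ almost surely, $\Tr R(\sigma)=0$ then implies $V_0\subset Y(\Theta_t\omega)$. Since $\supp\Lambda_t(\rho)\subset V_0$, this implies $\Tr R(\rho)=0$. Hence $\PP_\rho\ll\PP_\sigma$, and Theorem~\ref{thm:stab} applies.
\end{proof}

\begin{remark}
Let $(\Phi_a)_{a=1}^N$ be a discrete time instrument. Let $\QQ$ be the uniform product law on sequences of outcomes, put $\Lambda_n=N^n\Phi_{a_n}\cdots\Phi_{a_1}$, and replace $e^L$ by $\sum_a\Phi_a$. The structure theorem holds with Ces\`aro convergence on minimal invariant subspaces \cite{Wolf}, which is all we used, and $\zeta$ is bounded. So Theorems~\ref{thm:collapse}, \ref{thm:gap} and~\ref{thm:stab}, and part 1 of Theorem~\ref{thm:rate}, hold with the same proofs. In Theorem~\ref{thm:gap}, the $\Phi_a$ take the place of the $J_j$. In particular the upper limit of \cite{BGP} is a limit, and the asymptotic stability proved in \cite{ABBP} is always exponential.
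\end{remark}

\end{document}
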